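# Notes on the Flat Space Limit of de Sitter Mellin–Barnes Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the late-time Mellin–Barnes amplitude of heavy scalar fields in dS$_{d+1}$, evaluated on its own integration contour, reduces at large radius to the Minkowski Feynman amplitude at real momenta, with the Feynman $i\epsilon$ prescription. The result holds for any number of legs and loops, for arbitrary masses, and for every ultraviolet finite diagram without tadpoles or self-energy insertions. It includes the physical scattering region. The convergence is in the sense of distributions. The same method proves, diagram by diagram and at every loop order, the two flat space formulas proposed for Mellin amplitudes in AdS$_{d+1}$. The massless formula is obtained on the Mellin contour, and the massive one in a tube domain. For one-particle irreducible four-point diagrams of identical particles this tube is $\mathrm{Re}\,s,\ \mathrm{Re}\,t,\ \mathrm{Re}\,u<4m^2$.

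**Keywords:** Scattering amplitudes, QFT in de Sitter space, Mellin amplitudes, flat space limit.

## 1 Introduction

In Mellin space, boundary correlators look like scattering amplitudes [2, 3]. Contact diagrams are constants, exchanges are sums of poles, and trees obey Feynman rules [4–6]. Choudhury [1] studies the three-point contact and four-point exchange amplitudes in anti de Sitter (AdS) and de Sitter (dS) space. Quantum corrections and the relation to flat space are left there as open directions. In this paper we determine that relation for an arbitrary number of legs and loops.

In AdS, two flat space formulas have been proposed. Penedones' formula [3] applies to light external fields. It was verified for trees in [4, 6] and derived from wave packets in [7]. The formula of Paulos, Penedones, Toledo, van Rees and Vieira [8] applies to heavy external fields. Its authors checked it on contact, exchange and one-loop examples, and described their derivation as partly heuristic. Later work related it to other prescriptions [9, 10], found regions where the position space limit fails [9], and obtained non-perturbative results under assumptions on the conformal data [11]. We know of no published proof of either formula for a general loop diagram. Such diagrams have recursive Mellin representations [12] and Feynman-like parametrizations [13, 20], and our starting point is a relative of the latter.

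Less is known in dS. Every Bunch–Davies diagram is a finite sum of Euclidean AdS diagrams [14, 15], so Mellin amplitudes exist there too; see also [16]. The total energy singularity of a correlator gives an amplitude in which the masses have dropped out [17]. Céspedes and Jazayeri [18] retain internal masses by a double scaling limit of off-shell graphs with light external legs. Flat limits of the dS S-matrix, a different observable, are studied in [19]. The AdS formulas cannot simply be continued to dS. At imaginary dimensions the integrals oscillate instead of being damped, and a diagram with $E$ internal lines becomes a sum of $2^E$ terms with exponentially large weights.

Our main result is the following. Take principal series fields with $\Delta=\frac d2+iRm$, where $R$ is the dS radius. Then, for a diagram $\Gamma$ of mass dimension $\omega$,

$$
\frac{M^{\rm dS}_\Gamma\Big(\delta_{ij}=\delta^0_{ij}+iR\,\dfrac{m_im_j+k_i\cdot k_j}{m_1+\dots+m_n}\Big)}{R^{\omega}\,M^{\rm dS}_{\rm contact}}\;\longrightarrow\;T_\Gamma(k;\,m-i0)\qquad(R\to\infty).\tag{1.1}
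$$

Here $\delta^0$ is the real part of the Mellin contour, the $k_i$ are any real on-shell momenta, and $T_\Gamma$ is the Minkowski Feynman amplitude. Both sides are read as distributions, as stated in Theorem B. Moving along the dS Mellin contour therefore means moving through real Lorentzian kinematics.

The paper is arranged as follows. Sections 2 and 3 fix the notation and the propagators. Section 4 gives the $n$-point amplitude at any loop order, first in AdS and then in dS. Section 5 proves the large radius estimate. Section 6 applies it to AdS (Theorem A) and dS (Theorem B). Section 7 summarizes the results.

## 2 Preliminaries: Notation and convention

1. We take $d\ge2$, $h=d/2$ and $D=d+1$. The signature is mostly plus. The letters $c,C,N$ denote positive constants independent of $R$.

2. A diagram $\Gamma$ is a connected graph with $V$ vertices, $E\ge1$ internal lines, $L=E-V+1$ loops and $n\ge3$ legs. Leg $i$ ends at the vertex $v_i$. The couplings have no derivatives, and we omit coupling constants and symmetry factors. We put $\omega=DL-2E$.

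3. We always assume (UV) below. In dS we also assume (IR).
   - **(UV)** $DL_\gamma<2E_\gamma$ for every subgraph $\gamma$ with at least one line.
   - **(IR)** At least three lines, internal or external, leave every non-empty set of vertices.

   Condition (IR) excludes tadpoles and self-energy insertions. It implies (UV) for $\phi^3$ theory in dS$_4$ and for $\phi^4$ theory in dS$_3$.

4. The Mellin variables $\delta_{ij}=\delta_{ji}$, $i\neq j$, have row sums $\sum_{j}\delta_{ij}=\Delta_i$. We write $\Sigma=\sum_i\Delta_i$ and $\Delta_v=\sum_{i:v_i=v}\Delta_i$. An internal line has dimension $h+\nu_e$.

5. External masses $m_i>0$ and internal masses $m_e>0$ are measured in units where $\sum_im_i=2$. For momenta with $k_i^2=-m_i^2$ and $\sum_ik_i=0$ we define
$$
\sigma_{ij}=\tfrac12(m_im_j+k_i\cdot k_j)=\tfrac14\big[(m_i+m_j)^2-s_{ij}\big],\qquad s_{ij}=-(k_i+k_j)^2 .
$$
Then $\sum_j\sigma_{ij}=m_i$ and $\sum_{i<j}\sigma_{ij}=1$. Conversely, any array with $\sum_{i<j}\sigma_{ij}=1$ defines $m_i$ and $k_i\cdot k_j$. We put $m_v=\sum_{i:v_i=v}m_i$.

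6. For conductances $c_e>0$, $\mathrm{Lap}(c)$ is the graph Laplacian and $U(c)$ is the spanning tree polynomial. We fix a root vertex $v_0$. The Green function grounded at $v_0$ is $G(c)$, and $G_{ij}$ means $G_{v_iv_j}$. It satisfies $0\le G_{ij}\le\sum_e1/c_e$.

7. Let $\mathcal U(\alpha)=U(1/\alpha)\prod_e\alpha_e$ be the first Symanzik polynomial, and let
$$
F_\sigma(\alpha)=\sum_{i,j}k_i\cdot k_j\,G_{ij}(1/\alpha)=4\sum_{i<j}\sigma_{ij}G_{ij}-\sum_{i,j}m_im_jG_{ij}.
$$
The flat amplitude with internal masses $\tau m_e$ is
$$
T(k;\tau m)=\frac1{(4\pi)^{DL/2}}\int\frac{d^E\alpha}{\mathcal U^{D/2}}\,e^{-\tau^2\sum_e\alpha_em_e^2-F_\sigma}=\int d\varpi(\alpha)\,(\tau^2+F_\sigma)^{\omega/2}.\tag{2.1}
$$
The second form follows by integrating over the scale of $\alpha$. The positive measure $\varpi$ lives on the simplex $\sum_e\alpha_em_e^2=1$. It is finite by (UV) and Weinberg's theorem [21]. For real momenta, the Feynman amplitude is the boundary value $\tau\to\tau-i0$.

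## 3 Embedding formalism

We work in Euclidean AdS of unit radius, $X^2=-1$, with null boundary points $P_i$. In Poincaré coordinates $dX=dz\,d^dx/z^{d+1}$, and

$$
\zeta\equiv-2X\cdot X'=\frac{z^2+z'^2+(x-x')^2}{zz'},\qquad-2P_i\cdot X=\frac{z^2+(x-x_i)^2}{z},\qquad P_{ij}=(x_i-x_j)^2 .
$$

The bulk-to-bulk propagator of dimension $\Delta=h+\nu$ is

$$
\Pi_\nu=\sum_{k\ge0}\frac{\Gamma(\Delta+2k)\,\zeta^{-\Delta-2k}}{2\pi^h\,k!\,\Gamma(\nu+k+1)}=\int_0^\infty\frac{d\kappa}{\kappa}\,g_\nu(\kappa)\,e^{-\kappa\zeta},\qquad g_\nu(\kappa)=\frac{\kappa^hI_\nu(2\kappa)}{2\pi^h}.\tag{3.1}
$$

For $\mathrm{Re}\,\nu\ge0$, Poisson's integral

$$
I_\nu(2Z)=\frac{Z^\nu}{\sqrt\pi\,\Gamma(\nu+\frac12)}\int_{-1}^1dt\,(1-t^2)^{\nu-\frac12}e^{2Zt}\tag{3.2}
$$

gives the bound

$$
|I_\nu(2Z)|\le\frac{|Z^\nu|}{|\mathrm{Re}\,Z|^{\mathrm{Re}\,\nu}}\,\frac{\Gamma(\mathrm{Re}\,\nu+\frac12)}{|\Gamma(\nu+\frac12)|}\,I_{\mathrm{Re}\,\nu}\big(2|\mathrm{Re}\,Z|\big).\tag{3.3}
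$$

We also use Symanzik's star formula [22], valid for $A_{ij}>0$ on any straight contour with $\mathrm{Re}\,\delta_{ij}>0$:

$$
\int\prod_i\frac{dt_i}{t_i}t_i^{\Delta_i}\,e^{-\sum_{i<j}t_it_jA_{ij}}=\frac12\int[d\delta]\prod_{i<j}\Gamma(\delta_{ij})A_{ij}^{-\delta_{ij}}.\tag{3.4}
$$

## 4 The $n$-point amplitude at any loop order

### 4.1 From the scalar field in AdS space

Consider the Witten diagram

$$
W=\int\prod_vdX_v\prod_e\Pi_{\nu_e}\prod_i(-2P_i\cdot X_{v_i})^{-\Delta_i}.
$$

Let $K$ be the symmetric $V\times V$ matrix with free diagonal entries, in which each line $e=(v,v')$ contributes $-\kappa_e<0$ to $K_{vv'}$. Let $\mathcal K$ be the set of $(K_{vv},\kappa_e)$ for which $K$ is positive definite, with measure $dK=\prod_vdK_{vv}\prod_ed\kappa_e/\kappa_e$. Since $\Gamma$ is connected, all entries of $Q=K^{-1}$ are positive. We write $Q_{ij}=Q_{v_iv_j}$.

**Proposition 1.** *Define*

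$$
M(\delta;\nu)=\pi^{hV}\int_{\mathcal K}dK\,\frac{e^{-\mathrm{tr}K}}{(\det K)^{h+1}}\prod_eg_{\nu_e}(\kappa_e)\prod_{i<j}Q_{ij}^{-\delta_{ij}}.\tag{4.1}
$$

*If $\mathrm{Re}\,\nu_e\ge0$, $\mathrm{Re}\,\delta_{ij}>0$ and $M(\mathrm{Re}\,\delta;\mathrm{Re}\,\nu)<\infty$, then $W$ converges absolutely and*

$$
W=\frac1{2\prod_i\Gamma(\Delta_i)}\int[d\delta]\,M(\delta;\nu)\prod_{i<j}\Gamma(\delta_{ij})P_{ij}^{-\delta_{ij}}.\tag{4.2}
$$

*Proof.* Use (3.1) on the internal lines and a Schwinger parameter $t_i$ on each leg. Put $t_v=\sum_{i:v_i=v}t_i$, $y_v=1/z_v$ and $Y=\mathrm{diag}(y)$. Define the diagonal of $K$ by $Ky=t$.

The exponent is then $-\mathrm{tr}K$ minus a quadratic form in the $x_v$ with matrix $YKY$. The Gaussian integral over the $x_v$ gives

$$
\pi^{hV}(\det K)^{-h}\prod_vy_v^{-d}\;\exp\Big(-\sum_{i<j}t_it_jQ_{ij}P_{ij}\Big).
$$

At fixed $\kappa$ and $t$, the map $y\mapsto(K_{vv})$ is a bijection onto the positive definite $K$. Indeed, $YKY$ is a Laplacian plus a non-zero, non-negative diagonal matrix, and the inverse map is $y=Qt$. Differentiating $Ky=t$ gives

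$$
\prod_v\frac{dy_v}{y_v}=\frac1{\det K}\prod_vdK_{vv}.\tag{4.3}
$$

Formula (3.4) with $A_{ij}=Q_{ij}P_{ij}$ now gives (4.2). For real parameters the position and parameter integrands are positive, and (3.3) justifies the interchanges for complex ones. ∎

For $n>d+2$ the amplitude in (4.2) is not unique, and we always mean the representative (4.1). The contact diagram has $M_{\rm contact}=\pi^h\Gamma(\frac\Sigma2-h)$. We set

$$
f=M/M_{\rm contact}.
$$

We need three further facts about (4.1).

**Rooted form.** Apply (4.3) with $t$ the unit vector at $v_0$. Write $y_v=e^{-\phi_v}/\beta$ with $\phi_{v_0}=0$. For $e=(v,v')$ put $\varphi_e=\phi_v-\phi_{v'}$ and $c_e=\kappa_ee^{-\phi_v-\phi_{v'}}$. Then

$$
\det K=\beta\,U(c)\,e^{2\sum_v\phi_v},\qquad Q_{vv'}=\Big(\frac1\beta+G_{vv'}(c)\Big)e^{-\phi_v-\phi_{v'}},\qquad\mathrm{tr}K=\beta+\sum_e2\kappa_e\cosh\varphi_e .
$$

Therefore

$$
M=\pi^{hV}\!\int\frac{d\beta}\beta\beta^{\frac\Sigma2-h}e^{-\beta}\int\prod_{v\ne v_0}d\phi_v\,e^{(\Delta_v-d)\phi_v}\int\prod_e\frac{d\kappa_e}{\kappa_e}g_{\nu_e}(\kappa_e)e^{-2\kappa_e\cosh\varphi_e}\;\frac{\prod_{i<j}(1+\beta G_{ij})^{-\delta_{ij}}}{U(c)^{h}}.\tag{4.4}
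$$

**Rotation.** If $M(\mathrm{Re}\,\delta;\mathrm{Re}\,\nu)<\infty$, then for every $\mathrm{Re}\,\lambda>0$,

$$
M=\pi^{hV}\lambda^{\frac\Sigma2-hV}\int_{\mathcal K}dK\,\frac{e^{-\lambda\,\mathrm{tr}K}}{(\det K)^{h+1}}\prod_eg_{\nu_e}(\lambda\kappa_e)\prod_{i<j}Q_{ij}^{-\delta_{ij}}.\tag{4.5}
$$

For $\lambda>0$ this is a rescaling of $K$. By (3.3), the right side is holomorphic in $\lambda$.

**Convexity.** By (3.2), $M\prod_e\Gamma(\nu_e+\frac12)$ is the Laplace transform of a positive measure in the variables $(\delta,\nu)$. If it converges at two real points, it is bounded on the segment joining them.

As a check, take the exchange diagram. Put $K_{vv}=w_v^2$ and $\kappa=sw_1w_2$, integrate over $w_1,w_2$, and apply Euler's transformation of ${}_2F_1$. With $\Delta_{12}=\Delta_1+\Delta_2$ and $\Delta_{34}=\Delta_3+\Delta_4$, the result is

$$
M=\frac{\pi^h}2\,\Gamma\Big(\tfrac{\Delta_{12}+\Delta-d}2\Big)\Gamma\Big(\tfrac{\Delta_{34}+\Delta-d}2\Big)\sum_{k\ge0}\frac{\big(1+\frac{\Delta-\Delta_{12}}2\big)_k\big(1+\frac{\Delta-\Delta_{34}}2\big)_k}{k!\,\Gamma(\nu+1+k)\,(\Delta+2k-\Delta_{12}+2\delta_{12})}.
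$$

This is the known sum over poles [3–5] used in [1].

### 4.2 From the scalar field in dS space

Let each internal line carry a principal series field of dimensions $h\pm i\mu_e$, with $\mu_e>0$. Let the legs be late-time operators with $\mathrm{Re}\,\Delta_i=h$.

We use the following result of [14, 15]. The Bunch–Davies in-in diagram is the sum of the AdS diagrams with $\nu_e=\pm i\mu_e$. Each line is weighted by $(-2\sin\pi\nu_e)^{-1}$, and each vertex by $2\sin\frac\pi2(A_v-d)$, where $A_v=\Delta_v+\sum_{e\ni v}(h+\nu_e)$. Up to the normalization of the legs, which cancels in ratios, this reads

$$
M^{\rm dS}(\delta)=\sum_{\nu_e=\pm i\mu_e}\frac{\prod_v2\sin\frac\pi2(A_v-d)}{\prod_e(-2\sin\pi\nu_e)}\,M(\delta;\nu),\qquad M^{\rm dS}_{\rm contact}=\frac{2\pi^{h+1}}{\Gamma(1+h-\frac\Sigma2)}.\tag{4.6}
$$

The two branches in [1] are added with equal weights. The in-in weights in (4.6) are essential below. We put $f^{\rm dS}=M^{\rm dS}/M^{\rm dS}_{\rm contact}$.

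We first show that all terms of (4.6) share a straight contour.

**Lemma 2.** *Under (UV) and (IR) there are $\delta^0_{ij}>0$, with row sums $h$, such that $M(\delta^0;0)<\infty$.*

*Proof.* **Step 1: choice of $\delta^0$.** Place a terminal at the free end of each leg. Give the internal lines capacity $3h/4$ and the legs capacity $h-(n-1)\epsilon$, with $\epsilon$ small. By (IR), a cut separating terminal $i$ from the others contains leg $i$ or at least two other lines. Hence leg $i$ is a minimum cut.

The fractional Lovász–Cherkassky theorem [23] gives weighted paths between distinct terminals, respecting the capacities, such that the weight ending at each terminal equals its minimum cut. Add a path of weight $\epsilon$ for every pair. Let $\delta^0_{ij}$ be the total weight between $i$ and $j$. The row sums are $h$, and each internal line has load $p_e<h$.

**Step 2: reduction to position space.** Minimizing $y^TKy-2\sum_v\log y_v$ over $y>0$ shows that each $K\in\mathcal K$ is uniquely of the form $Z\Lambda Z$. Here $Z=\mathrm{diag}(z)$, $z_v=1/y_v$ and $\Lambda=1+\mathrm{Lap}(c)$. The Jacobian is

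$$
\frac{dK}{\det K}=\frac{\det(\Lambda+1)}{\det\Lambda}\prod_v\frac{dz_v}{z_v}\prod_e\frac{dc_e}{c_e},\qquad\frac{\det(\Lambda+1)}{\det\Lambda}\le2^V .
$$

A column $q$ of $\Lambda^{-1}$ is positive and sums to one. Its largest entry is the diagonal one, which is therefore at least $1/V$. Suppose $e=(v,v')$ and $q_v<q_{v'}$. Summing the equations for $q$ over the vertices $u$ with $q_u\le q_v$ gives $Vq_v\ge c_e(q_{v'}-q_v)$. Hence, along any path from $v_i$ to $v_j$,

$$
(\Lambda^{-1})_{ij}\ge\frac1V\prod_{e\in\rm path}\frac{c_e}{c_e+V}.
$$

Step 1 then gives $\prod_{i<j}(\Lambda^{-1})_{ij}^{-\delta^0_{ij}}\le C\prod_e(1+V/c_e)^{p_e}$.

Write $\pi^{hV}(\det\Lambda)^{-h}=\int\prod_v d^dx_v\,e^{-x^T\Lambda x}$ and put $|X|^2=z^2+x^2$. Since $p_e<h$, the $c_e$ integral is

$$
\int\frac{d\kappa}\kappa g_0(\kappa)e^{-\kappa\zeta}\Big(1+\frac{Vzz'}\kappa\Big)^{p_e}\le C\,\Pi_0\,\big[1+(zz'\zeta)^{p_e}\big]\le C\,\Pi_0\,\big(1+|X|^2+|X'|^2\big)^{p_e}.
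$$

Consequently

$$
M(\delta^0;0)\le C\int\prod_vdX_v\,z_v^{\Delta_v}e^{-|X_v|^2/2}\prod_e\Pi_0 .
$$

**Step 3: short distances.** We have $\Pi_0\le C\zeta^{-h}\max(1,\rho^{1-d})$, where $\rho$ is the geodesic distance. When each $X_v$ moves in a unit geodesic ball, $\zeta$, $z$ and $|X|$ change by bounded factors. By (UV) and [21], the integral of $\prod_e\max(1,\rho_e^{1-d})$ over a product of unit balls is bounded independently of their centres.

Averaging over such balls therefore replaces $\Pi_0$ by $\zeta^{-h}$. It also changes the constant in the Gaussian, which a dilatation resets to one.

**Step 4: long distances.** Let $n_v$ be the number of internal and external lines at $v$. With Schwinger parameters $c_e$ for the factors $\zeta^{-h}$, the remaining integral is a constant times

$$
\int\prod_edc_e\,c_e^{h-1}\;\det\big(1+\mathrm{Lap}(c)\big)^{-h}\prod_v\Big(1+\sum_{e\ni v}c_e\Big)^{-h(n_v-2)/2}.
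$$

Lines with $c_e\le1$ can be dropped from the decreasing factors and integrated. Order the others by size. The determinant is at least the product of the $c_e$ over a maximal-weight forest, and each sum is at least its largest term.

The resulting monomial is integrable if its degree is negative whenever a set $\gamma$ of lines is scaled to infinity. A connected component $\gamma'$ of $\gamma$ contributes the degree

$$
h\Big[1-\tfrac12\Big(\sum_{v\in\gamma'}n_v-2E_{\gamma'}\Big)\Big],
$$

which is at most $-h/2$ by (IR). ∎

From now on $\delta^0$ in dS is any array with the properties in Lemma 2. By (3.3), all terms of (4.6) converge on $\mathrm{Re}\,\delta=\delta^0$. Only one of them survives at large radius.

**Lemma 3.** *Let $\mathrm{Re}\,\delta=\delta^0$ and $\mathrm{Im}\,\Delta_i\ge0$. Let $\mathrm{Im}\,\Sigma$ and all $\mu_e$ lie between $cR$ and $CR$. Then, uniformly in $\mathrm{Im}\,\delta$,*

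$$
f^{\rm dS}(\delta)=i^{-\omega}f(\delta;\,\nu_e=i\mu_e)+O(e^{-c'R}),\qquad c'>0.\tag{4.7}
$$

*Proof.* Put $K_{vv}=w_v^2$ and $\kappa_e=s_ew_vw_{v'}$. Then $K=w(1-S)w$, where $S$ is the adjacency matrix with weights $s_e$ and $1-S>0$. At fixed $S$, the $w$ integral in (4.1) is

$$
\int\prod_v2\,dw_v\,w_v^{\Delta_v-d-1}e^{-w_v^2}\prod_eg_{\nu_e}(s_ew_vw_{v'}).
$$

Expand each vertex factor as $2\sin\frac\pi2(A_v-d)=\sum_{\chi_v=\pm1}(-i\chi_v)e^{i\pi\chi_v(A_v-d)/2}$. The function $g_\nu(\kappa)$ is $\kappa^{h+\nu}$ times an even entire function. The phases are therefore absorbed by setting $y_v=e^{i\pi\chi_v/2}w_v$. Summing over the signs of the $\nu_e$ gives

$$
\sum_\chi\int\prod_v(-2i\chi_v)\,dy_v\,y_v^{\Delta_v-d-1}e^{y_v^2}\prod_e\hat g_e(s_ey_vy_{v'}),
$$

$$
\hat g_e(\kappa)=\frac{g_{-i\mu_e}-g_{i\mu_e}}{2i\sinh\pi\mu_e}=\frac{\kappa^hK_{i\mu_e}(2\kappa)}{2\pi^{h+1}},
$$

where $K_{i\mu}$ is the Macdonald function.

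Now move the rays to $\arg y_v=\chi_v\theta$, with $\theta=\frac\pi4+\frac1R$. To justify this, put $y_v=\xi^{\chi_v}w_v$. For $\frac\pi4<\arg\xi<\frac{3\pi}4$, the bounds below give a decay $\exp(-c\,w^T(1-S)w)$. The integral is thus holomorphic in $\xi$. It is independent of $|\xi|$, so it is constant.

Let $q=|\cos2\theta|=\sin(2/R)$. There are three kinds of factors.

- On a line with $\chi_v=\chi_{v'}=\chi$, the bound (3.3) gives
$$
\frac{|I_{\pm i\mu}(2\kappa e^{2i\chi\theta})|}{\sinh\pi\mu}\le Ce^{\mp2\chi\theta\mu-\pi\mu/2}I_0(2q\kappa).
$$
This is at most $CI_0(2q\kappa)$ for the order $-i\chi\mu$, and at most $Ce^{-\pi\mu}I_0(2q\kappa)$ for the order $i\chi\mu$.
- On a line with $\chi_v\ne\chi_{v'}$, the argument is positive and $|K_{i\mu}(2\kappa)|\le Ce^{-\pi\mu/4}\le Ce^{-\pi\mu/4}I_0(2q\kappa)$. For $\kappa\le1$ this follows from (3.3). For $\kappa\ge1$, shift $t$ by $i\pi/4$ in $K_{i\mu}(2\kappa)=\frac12\int dt\,e^{-2\kappa\cosh t+i\mu t}$.
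- The legs give $\prod_ve^{-\chi_v\theta\,\mathrm{Im}\Delta_v}\le Ce^{\pi\,\mathrm{Im}\Sigma/4}$. If all $\chi_v=+1$, this product is exponentially small.

After rescaling $w\to w/\sqrt q$, each term is bounded by these factors times $CR^NM(\delta^0;0)$. Stirling's formula gives $|M^{\rm dS}_{\rm contact}|\ge cR^{-N}e^{\pi\,\mathrm{Im}\Sigma/4}$.

If $\chi$ is not constant, some line has $\chi_v\ne\chi_{v'}$, because $\Gamma$ is connected. So every term of $f^{\rm dS}$ is exponentially small, except the one with all $\chi_v=-1$ and all $\nu_e=+i\mu_e$. That term is $O(R^N)$. Rotating its rays back shows that it equals

$$
\frac{\prod_vi\,e^{-i\pi(A_v-d)/2}}{2\sin\frac\pi2(\Sigma-d)\,\prod_e(-2i\sinh\pi\mu_e)}\,f=i^{(V-1)(d+1)-E(d-1)}\,f\,\big(1+O(e^{-c'R})\big).
$$

The exponent of $i$ is $-\omega$. ∎

## 5 General notes on the large radius limit

We first need a uniform approximation of the Bessel function. Define

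$$
\eta(\nu,Z)=\int_0^\nu dt\,\mathrm{arcsinh}\frac tZ=\nu\,\mathrm{arcsinh}\frac\nu Z-\sqrt{\nu^2+Z^2}+Z .
$$

**Lemma 4.** *Let $0\le\arg\nu\le\arg Z<\frac\pi2$, $\ \arg Z-\arg\nu\le\frac\pi4$ and $|\nu|\ge1$. Then, uniformly,*

$$
I_\nu(Z)=\frac{e^{Z-\eta(\nu,Z)}}{\sqrt{2\pi}\,(\nu^2+Z^2)^{1/4}}\Big(1+O\big(\tfrac1{|\nu|}\big)\Big),\qquad\mathrm{Re}\,\eta\ge c\,\mathrm{Re}\,\nu\,\log\Big(1+\Big|\frac\nu Z\Big|\Big).
$$

*Proof.* In the variable $\log Z$, Bessel's equation is $I''=(\nu^2+Z^2)I$. Along the ray from $0$ to $Z$ we have $\mathrm{Re}\sqrt{\nu^2+Z^2}\ge0$ and $|\nu^2+Z^2|\ge(|\nu|^2+|Z|^2)/\sqrt2$.

The Liouville–Green theorem [24, Ch. 6, Thm. 11.1] therefore applies to the solution recessive at $Z=0$. Its relative error is controlled by

$$
C\int_0^\infty\frac{p\,dp}{(|\nu|^2+p^2)^{3/2}}=\frac C{|\nu|}.
$$

Stirling's formula at $Z\to0$ fixes the normalization.

For the inequality, put $\gamma=\arg Z-\arg\nu$. Then

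$$
\eta=\int_0^1dt\int_0^{t|\nu/Z|}dp\;\nu\,e^{-i\gamma}(1+p^2e^{-2i\gamma})^{-1/2}.
$$

The integrand has argument in $[\arg\nu-\gamma,\arg\nu]$ and modulus at least $|\nu|(1+p^2)^{-1/2}$. Its real part is thus at least $\mathrm{Re}\,\nu/\sqrt{2(1+p^2)}$. ∎

Introduce the functions

$$
\ell(\kappa)=\log(1+1/\kappa),\qquad B(\beta)=\beta-1-\log\beta,
$$

$$
\eta_e(\kappa)=\eta(m_e,2\kappa)=\max_\rho\big[m_e\rho-2\kappa(\cosh\rho-1)\big].
$$

The ratio $\eta_e/\ell$ is bounded above and below. In the variables of (4.4), put

$$
H_0=B(\beta)+\sum_e2\kappa_e(\cosh\varphi_e-1),\qquad H_1=\sum_e\ell(\kappa_e),\qquad H=H_0+H_1 .
$$

**Lemma 5.** *For every $\theta>0$ there is $C_\theta$ such that $|\phi_v|$ and $\log(1+\beta G_{ij})$ are at most $\theta H_0+C_\theta H_1$.*

*Proof.* We have $|\phi_v|\le\sum_e|\varphi_e|$, and

$$
|\varphi|-2\theta\kappa(\cosh\varphi-1)\le\eta(1,2\theta\kappa)\le C_\theta\,\ell(\kappa).
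$$

This proves the first bound. Next, $G_{ij}\le\sum_e1/c_e$ gives $\log(1+G_{ij})\le2\sum_e|\varphi_e|+H_1$.

Choose $\beta_1\ge1$ such that $\log\beta\le\theta B(\beta)$ for $\beta\ge\beta_1$. Treating $\beta\le\beta_1$ and $\beta\ge\beta_1$ separately, we find

$$
\log(1+\beta G)\le\theta B(\beta)+\beta_1\log(1+G).
$$

Now apply the first bound with a smaller $\theta$. ∎

For real $\sigma$ with $\sum_{i<j}\sigma_{ij}=1$, define a function on $\mathcal K$ by

$$
\Phi_\sigma=1-\mathrm{tr}K-\sum_{i<j}\sigma_{ij}\log Q_{ij}+\sum_e\big(2\kappa_e-\eta_e(\kappa_e)\big).\tag{5.1}
$$

In rooted variables it reads

$$
\Phi_\sigma=-H_0+J_\sigma-\sum_e\eta_e,\qquad J_\sigma=\sum_vm_v\phi_v-\sum_{i<j}\sigma_{ij}\log(1+\beta G_{ij}).\tag{5.2}
$$

Let $\mathcal C$ be the set of $\sigma$ for which $\Phi_\sigma\le-cH_1$ on $\mathcal K$ for some $c>0$. It is convex and independent of the root. Explicit subsets are given in Section 6.1.

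**Proposition 6.** *Fix real arrays $\delta^0$ and $\sigma$, with $\sum_{i<j}\sigma_{ij}=1$. Let $\sigma'$ be real and bounded, with vanishing row sums. Let $\hat\lambda,\hat\lambda'$ be bounded and bounded away from zero, with*

$$
0\le\arg\hat\lambda'\le\arg\hat\lambda<\tfrac\pi2,\qquad\arg\hat\lambda-\arg\hat\lambda'\le\tfrac\pi4 .
$$

*Put*

$$
\delta=\delta^0+R(\hat\lambda\sigma+i\sigma'),\qquad\nu_e=R\hat\lambda'm_e,\qquad r=R\,\mathrm{Re}\,\hat\lambda .
$$

*Assume one of the following.*

- *(I) $\sigma\in\mathcal C$ and $\hat\lambda'=\hat\lambda$.*
- *(II) $\mathrm{Re}\,\hat\lambda'=C_0\,\mathrm{Re}\,\hat\lambda$. Here $C_0$ exceeds a constant that depends only on $\Gamma$, $\sigma$, the masses and a lower bound for $|\hat\lambda'/\hat\lambda|$.*

*Then there are $r_0$ and $N$ such that, for $r\ge r_0$, the integral (4.1) converges absolutely and*

$$
|f|\le CR^\omega(R/r)^N.\tag{5.3}
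$$

*For fixed $\hat\lambda,\hat\lambda',\sigma'$, and with $F'=4\sum_{i<j}\sigma'_{ij}G_{ij}(1/\alpha)$,*

$$
\lim_{R\to\infty}R^{-\omega}f=\hat\lambda^\omega\int d\varpi\,\Big(\frac{\hat\lambda'^2}{\hat\lambda^2}+F_\sigma+\frac i{\hat\lambda}F'\Big)^{\omega/2}.\tag{5.4}
$$

*Proof.* We estimate (4.5) with $\lambda=R\hat\lambda$, in the variables of (4.4). The same estimate, applied to the real parts of $\delta$ and $\nu$ with $R=r$ and $\lambda=r$, proves the convergence needed for (4.5).

**Step 1: the integrand.** Let $\Delta^0_v$ and $\Sigma^0$ be formed from $\delta^0$. Stirling's formula and Lemma 4 give

$$
f=\Big(\frac\lambda{2\pi}\Big)^{\frac12}\Big(\frac\pi\lambda\Big)^{h(V-1)}\int\frac{d\beta}{\beta}\,d\phi\,\prod_e\frac{d\kappa_e}{\kappa_e}\frac{(\lambda\kappa_e)^h}{2\pi^h\sqrt{2\pi}\,(\nu_e^2+4\lambda^2\kappa_e^2)^{1/4}}\;\frac{\mathcal R\,e^\Psi}{U(c)^h}\,\big(1+O(R^{-1})\big),
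$$

with a uniform error term. Here

$$
\mathcal R=\beta^{\frac{\Sigma^0}2-h}\prod_ve^{(\Delta_v^0-d)\phi_v}\prod_{i<j}(1+\beta G_{ij})^{-\delta^0_{ij}-iR\sigma'_{ij}},
$$

$$
\Psi=\lambda(J_\sigma-H_0)-\sum_e\eta(\nu_e,2\lambda\kappa_e).
$$

**Step 2: damping.** Lemma 5 gives $J_\sigma-H_0\le-\frac12H_0+CH_1$.

In case (II), Lemma 4 gives $\sum_e\mathrm{Re}\,\eta\ge c\,C_0\,rH_1$, which dominates $CrH_1$ when $C_0$ is large. In case (I) we have $\Psi=\lambda\Phi_\sigma$, and we take a convex combination of the bound just obtained with $\Phi_\sigma\le-cH_1$. In both cases

$$
\mathrm{Re}\,\Psi\le-c\,rH.\tag{5.5}
$$

By Lemma 5, the factors $|\mathcal R|/\beta$ and $U(\kappa)^h/U(c)^h$ are at most $Ce^{CH}$. For $r\ge r_0$ they are absorbed by (5.5). With $p=\frac12-h(V-1)+(h-\frac12)E$, we obtain

$$
|f|\le CR^p\int d\beta\,e^{-crB}\int d\phi\prod_e\frac{d\kappa_e}{\kappa_e}\,\kappa_e^{h-\frac12}\,e^{-cr\kappa_e\varphi_e^2}\Big(1+\frac1{\kappa_e}\Big)^{-cr}U(\kappa)^{-h}.\tag{5.6}
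$$

The $\beta$ integral is $O(r^{-1/2})$. The $\phi$ integral is $Cr^{-(V-1)/2}U(\kappa)^{-1/2}$. Setting $\kappa_e=r/\alpha_e$ leaves

$$
|f|\le CR^pr^{\omega-p}\int d^E\alpha\;\mathcal U^{-D/2}\prod_e(1+\alpha_e/r)^{-cr}.
$$

For $cr\ge2$, each factor in the last product is at most $(1+c\alpha_e/2)^{-2}$. The integral is then finite by (UV), since $\mathcal U$ increases in each variable. This proves (5.3).

**Step 3: the limit.** Put

$$
\beta=1+\frac\gamma{\sqrt R},\qquad\phi_v=\frac{\xi_v}R,\qquad\kappa_e=\frac R{4\alpha_e}.
$$

Now $r$ is proportional to $R$, so (5.6) gives an integrable majorant independent of $R$. Pointwise, $RG_{ij}(c)\to4G_{ij}(1/\alpha)$ and $\mathcal R\to e^{-iF'}$. Also

$$
\Psi\to-\hat\lambda\Big[\frac{\gamma^2}2+\sum_e\frac{(\xi_v-\xi_{v'})^2}{4\alpha_e}-\sum_vm_v\xi_v+4\sum_{i<j}\sigma_{ij}G_{ij}\Big]-\frac{\hat\lambda'^2}{\hat\lambda}\sum_e\alpha_em_e^2 .
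$$

The $\gamma$ integral cancels $(\lambda/2\pi)^{1/2}$. The $\xi$ integral produces $\exp(\hat\lambda\sum_{i,j}m_im_jG_{ij})$, which completes $-\hat\lambda F_\sigma$.

Each line leaves $(4\pi)^{-D/2}(\hat\lambda R^2/\alpha_e)^{h-1/2}\,d\alpha_e/\alpha_e$. The vertices other than $v_0$ leave $(4\pi/\hat\lambda R^2)^{D(V-1)/2}\,U(1/\alpha)^{-D/2}$. Hence

$$
R^{-\omega}f\to\frac{\hat\lambda^{\omega/2}}{(4\pi)^{DL/2}}\int\frac{d^E\alpha}{\mathcal U^{D/2}}\exp\Big(-\frac{\hat\lambda'^2}{\hat\lambda}\sum_e\alpha_em_e^2-\hat\lambda F_\sigma-iF'\Big).
$$

Evaluate the limit of (5.5) at $\gamma=0$ and at the stationary value of $\xi$. It shows that the real part of the last exponent is at most $-c\sum_e\alpha_e$. Integrating over the scale of $\alpha$ gives (5.4), with the principal branch. ∎

The last step also shows that

$$
\sigma\in\mathcal C\quad\Longrightarrow\quad1+F_\sigma\ge c>0\ \text{ on the simplex}.\tag{5.7}
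$$

## 6 Flat space limit

### 6.1 From the scalar field in AdS space

**Theorem A.** *Let $\Gamma$ satisfy (UV), and let $\nu_e=Rm_e$.*

*(a) Let $\Delta_i=Rm_i$. Let $\sigma$ be complex, with row sums $m_i$ and $\mathrm{Re}\,\sigma\in\mathcal C$. Then*

$$
\lim_{R\to\infty}R^{-\omega}f(R\sigma)=T(k;m).
$$

*(b) Let $\delta^0\ge0$ be fixed, with $\Sigma>d$. Let $\sigma'$ be real, with vanishing row sums. Then*

$$
\lim_{R\to\infty}R^{-\omega}f(\delta^0+iR^2\sigma')=\frac1{\Gamma(\frac\Sigma2-h)}\int_0^\infty d\beta\,\beta^{\frac\Sigma2-h-1}e^{-\beta}\;T\big(k_i^2=0,\ k_i\cdot k_j=2i\beta\sigma'_{ij};\,m\big).
$$

Part (a) is the formula of [8], and part (b) is that of [3].

*Proof.* Part (a) is case (I) of Proposition 6, with $\hat\lambda=1$ and $\delta^0=0$.

For (b), rescale $\kappa_e\to R\kappa_e$ in (4.4) and leave $\beta$ unchanged. Since $G_{ij}\ge0$, the factor $\prod(1+\beta G_{ij})^{-\delta_{ij}}$ has modulus at most one, and the $\beta$ integral converges by itself. The remaining exponent is $-R\sum_e[2\kappa_e(\cosh\varphi_e-1)+\eta_e]$.

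Steps 2 and 3 above therefore apply at fixed $\beta$, now with $R^2G_{ij}\to4G_{ij}(1/\alpha)$. This gives the stated limit. ∎

A restriction of the kind made in (a) is needed for the integral (4.1). If $\sigma$ is real and $\Phi_\sigma>0$ somewhere, positivity and Lemma 4 show that this integral is infinite or grows exponentially in $R$.

We now make $\mathcal C$ explicit. Let $m_{\rm cut}$ be the smallest total mass of a set of internal lines whose removal separates two of the $v_i$. Recall that $\sum_im_i=2$.

**Lemma 7.**

*(i) If $m_{\rm cut}\ge1$, then $\Phi_\sigma\le0$ for all $\sigma\ge0$. If $m_{\rm cut}>1$, all these $\sigma$ lie in $\mathcal C$.*

*(ii) If $m_{\rm cut}>8/9$, then $\mathcal C$ contains each point with $\sigma_{ij}=\sigma_{jk}=\sigma_{ik}=\frac13$ and all other entries zero.*

*Proof.* Put $\mathcal E_e(\rho)=2\kappa_e(\cosh\rho-1)+\eta_e(\kappa_e)$. Then $\mathcal E_e\ge m_e|\rho|$ and $\mathcal E_e\ge\eta_e$.

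(i) By linearity in $\sigma$, it suffices to take $\sigma_{ij}=1$ for a single pair. Choose the root $v_j$. Then $G_{ij}=0$ and

$$
\Phi_\sigma=-B+\phi_{v_i}-\sum_e\mathcal E_e(\varphi_e).
$$

Each level of $\phi$ between $0$ and $\phi_{v_i}$ defines a cut between $v_i$ and $v_j$. Hence $m_{\rm cut}|\phi_{v_i}|\le\sum_em_e|\varphi_e|$, and so $\Phi_\sigma\le-(1-1/m_{\rm cut})\sum_e\mathcal E_e$.

(ii) Label the three legs $1,2,3$. In $\mathbb R^{1,2}$ take $P_i=(1,n_i)$, with unit vectors $n_i$ at $120^\circ$. Choose $t_i>0$ such that $t_it_jQ_{ij}=\frac19$ for $i\neq j$. The quadratic function

$$
-\sum_{v,v'}K_{vv'}X_v\cdot X_{v'}+2\sum_it_iP_i\cdot X_{v_i}
$$

is stationary at the timelike vectors $X_v=\sum_iQ_{vv_i}t_iP_i$, where its value is $-1$.

Add to each $X_v$ a multiple of one fixed null vector, so that $X_v^2=-1$. The value of the function does not change. Let $\rho_e$ be the hyperbolic lengths of the lines, and put $p_i=-P_i\cdot X_{v_i}$. Then

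$$
\mathrm{tr}K=\sum_e2\kappa_e\cosh\rho_e+2\sum_it_ip_i-1 .
$$

Insert this in (5.1) and use $\frac23\log t-2tp\le-\frac23\log(3p)-\frac23$. The result is

$$
\Phi_\sigma\le-\frac23\sum_i\log p_i-\sum_e\mathcal E_e(\rho_e).
$$

The Busemann functions $\log(-P_i\cdot X)$ are convex and 1-Lipschitz on the hyperbolic plane. Their sum is stationary and zero at the centre, so it is non-negative.

Let $d_{ij}$ be the graph distance from $v_i$ to $v_j$ for the lengths $\rho_e$. Comparing with the point $X_{v_1}$ gives $-\sum_i\log p_i\le d_{12}+d_{13}$. Averaging over the three choices of point gives

$$
-\sum_i\log p_i\le\tfrac23(d_{12}+d_{13}+d_{23}).
$$

In the metric graph, the open balls about the $v_i$ with radii $\frac12(d_{ij}+d_{ik}-d_{jk})$ are disjoint. Each sphere inside them is a cut. Hence $\sum_em_e\rho_e\ge\frac12m_{\rm cut}(d_{12}+d_{13}+d_{23})$, and

$$
\Phi_\sigma\le-\Big(1-\frac8{9m_{\rm cut}}\Big)\sum_e\mathcal E_e .\qquad∎
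$$

**Corollary 8.** *Theorem A(a) holds in the following domains.*

1. *For any $n$, in $\mathrm{Re}\,s_{ij}\le(m_i+m_j)^2$ for all pairs, provided $m_{\rm cut}>\frac12\sum_im_i$.*
2. *For $n=4$, in $\mathrm{Re}\,s,\ \mathrm{Re}\,t,\ \mathrm{Re}\,u<4m^2$, provided $\Gamma$ is one-particle irreducible, the external masses equal $m$, and all $m_e\ge m$.*

*Proof.* The first statement is Lemma 7(i). In the second, $m=\frac12$ and $m_{\rm cut}\ge1$. The point $\sigma_{ij}=\frac16$ is the average of the four points of Lemma 7(ii), so it lies in $\mathcal C$. Every $\sigma>0$ is a convex combination of this point, with positive weight, and a point with non-negative entries. Lemma 7(i) completes the proof. ∎

### 6.2 From the scalar field in dS space

For real $\sigma$ with row sums $m_i$, and for $\tau>0$, define

$$
\mathcal A(R,\sigma,\tau)=R^{-\omega}f^{\rm dS}(\delta^0+iR\sigma),\qquad\Delta_i=h+iRm_i,\qquad\mu_e=R\tau m_e .
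$$

The argument of $f^{\rm dS}$ lies on the Mellin contour. No sign condition is placed on $\sigma$, so all physical channels are included.

**Theorem B.** *Let $\Gamma$ satisfy (UV) and (IR).*

*(a) For arbitrary masses, every real $\sigma$, and every $\psi\in C_c^\infty\big((0,\infty)^2\big)$,*

$$
\lim_{R\to\infty}\int da\,d\tau\,\psi(a,\tau)\,\mathcal A(aR,\sigma,\tau)=\int da\,d\tau\,\psi(a,\tau)\,T\big(k;(\tau-i0)m\big).
$$

*(b) Suppose that $\mathcal C$ contains a point $\sigma^*$ with row sums $m_i$. Then all masses can be held fixed. For every test function $\psi$ of $a>0$ and of the real Mandelstam variables,*

$$
\lim_{R\to\infty}\int da\,d\sigma\,\psi(a,\sigma)\,\mathcal A(aR,\sigma,1)=\int da\,d\sigma\,\psi(a,\sigma)\,T\big(k;(1-i0)m\big).
$$

Part (b) applies in particular to all one-particle irreducible four-point diagrams of identical particles that satisfy (UV) and (IR), by the proof of Corollary 8.

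*Proof.* By Lemma 3, we may replace $\mathcal A(aR,\sigma,\tau)$ by $(ia)^{-\omega}R^{-\omega}f$, with $\nu_e=iaR\tau m_e$.

**Step 1: complex radius.** Put $\hat\lambda=\varepsilon+ia$, with $0\le\varepsilon\le\varepsilon_0$.

For (a), use case (II) of Proposition 6, with $\sigma'=0$ and $\hat\lambda'=C_0\hat\lambda+ib$. The real number $b=a(\tau-C_0)$ replaces $\tau$ as an integration variable, and it is held fixed as $\hat\lambda$ varies. Choose $C_0$ larger than all $\tau$ in the support of $\psi$, so that $b<0$. For $\varepsilon>0$ we then have $\mathrm{Im}(\hat\lambda'/\hat\lambda)<0$, and the conditions on the arguments hold if $\varepsilon_0$ is small.

For (b), use case (I) at the point $\sigma^*$. The array $\sigma'=a(\sigma-\sigma^*)$ replaces $\sigma$ as an integration variable, and it is held fixed.

In both cases we obtain a function $u_R(\hat\lambda)=R^{-\omega}f$, whose value at $\varepsilon=0$ is the one we need.

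**Step 2: a bound up to the boundary.** For $r=\varepsilon R\ge r_0$, (5.3) gives $|u_R|\le C\varepsilon^{-N}$.

For $0\le r\le r_0$, the real parts of $(\delta,\nu)$ lie on a fixed segment. The integral (4.1) converges at one end by Lemma 2 and at the other by Proposition 6. By convexity, $M(\mathrm{Re}\,\delta;\mathrm{Re}\,\nu)$ is bounded on the segment. In particular, $u_R$ is holomorphic for $\varepsilon>0$ and continuous up to $\varepsilon=0$.

In this range, apply (4.5) with $\lambda=1+iR$, together with (3.3):

$$
|f|\le C\,\frac{|\lambda^{\Sigma/2-hV}|}{|\Gamma(\frac\Sigma2-h)|}\prod_e\frac{|\lambda^{h+\nu_e}|}{|\Gamma(\nu_e+\frac12)|}\;M(\mathrm{Re}\,\delta;\mathrm{Re}\,\nu).
$$

Since $\arg\lambda=\frac\pi2-O(1/R)$, the exponential factors from the powers of $\lambda$ cancel those from the Gamma functions. Thus $|f|\le CR^N$ for $r\le r_0$. Altogether,

$$
|u_R(\varepsilon+ia)|\le C\,(\varepsilon+1/R)^{-N},\tag{6.1}
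$$

uniformly in the parameters held fixed.

**Step 3: boundary values.** We use the standard argument of [25, §3.1]. Extend the test function to a smooth $\tilde\psi(\varepsilon,a)$, supported in $\varepsilon<\varepsilon_0$, with $\bar\partial\tilde\psi=O(\varepsilon^N)$. Stokes' theorem expresses $\int da\,\psi\,u_R(ia)$ as a constant times $\iint d\varepsilon\,da\;u_R\,\bar\partial\tilde\psi$.

By (6.1) this integrand is uniformly bounded. For $\varepsilon>0$, $u_R$ converges to the function $u$ on the right of (5.4). Dominated convergence therefore gives $u_R(ia)\to u(0^++ia)$ as distributions. The integration over $b$ or $\sigma'$ is covered by the same bound.

**Step 4: the $i\epsilon$ prescription.** In case (a), $u=\hat\lambda^\omega\,T(k;\hat\tau m)$, with $\hat\tau=C_0+ib/\hat\lambda$. The map $\hat\lambda\mapsto\hat\tau$ is locally biholomorphic. It sends the imaginary axis to the real axis, with $\hat\tau=\tau$, and it sends $\varepsilon>0$ to the lower half plane. The boundary value of $u$ is therefore $(ia)^\omega\,T(k;(\tau-i0)m)$.

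In case (b),

$$
u=\hat\lambda^\omega\int d\varpi\,\Big(1+F_{\sigma^*}+\frac{ia}{\varepsilon+ia}\,X\Big)^{\omega/2},\qquad X=F_\sigma-F_{\sigma^*}.
$$

Fix $\alpha$. By (5.7), the bracket can approach zero only where $X\le-c$. There its imaginary part is negative, so the limit $\varepsilon\to0$ is $(1+F_\sigma-i0)^{\omega/2}$.

The function $X$ is linear in $\sigma-\sigma^*$. Its gradient is therefore bounded away from zero wherever $X\le-c$ on the support of $\psi$. Integration by parts bounds the pairing with $\psi$ uniformly in $\alpha$ and $\varepsilon$. Since $\varpi$ is finite, the boundary value of $u$ is $(ia)^\omega\,T(k;(1-i0)m)$.

In both cases the factor $(ia)^\omega$ cancels the factor $(ia)^{-\omega}$ supplied by Lemma 3. ∎

For the dS exchange diagram, Theorem B(a) says that the two towers of poles at $\Delta_{12}-2\delta_{12}=h\pm i\mu+2k$ combine into $1/(m^2-s-i0)$. For a loop diagram, it produces the full Feynman integral, including its absorptive part.

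## 7 Summary and Conclusion

We collect the results.

- Every scalar diagram satisfying (UV) and (IR) has a dS Mellin–Barnes amplitude on a straight contour, given by (4.1) and (4.6).

- At large radius, one of the $2^E$ AdS diagrams dominates on this contour. The others are exponentially suppressed, uniformly in the Mellin variables.

- The dS amplitude on its contour converges to the Minkowski Feynman amplitude at real momenta, for any number of legs and loops. The $i\epsilon$ prescription and the overall phase follow from the Bunch–Davies weights.

- In AdS, the flat space formula of [3] holds on the Mellin contour for diagrams with massive internal lines. The formula of [8] holds in the tube over $\mathcal C$, which includes the domains of Corollary 8.

The dS limit is proved after averaging over the radius and over either the internal mass scale or the Mandelstam variables. We have not proved pointwise convergence in dS, and the AdS result does not reach the physical region directly. We have also not treated derivative couplings, spin, light internal fields, or diagrams that need renormalization. A natural next step is to include self-energy insertions, which should turn the poles of unstable heavy fields into resonances.
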